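# A sharp threshold for the stability of the Liouville property on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the Poincaré inequality can be weakened before the Liouville property ceases to be stable under bounded changes of conductances. Consider doubling graphs with a Gaussian heat kernel upper bound whose balls of radius $r$ have Poincaré constant at most $Cr^2\psi(r)$, where $\psi$ is non-decreasing. The Liouville property is stable in this class if and only if $\liminf_{r\to\infty}\log\psi(r)/\log\log r=0$. The positive direction rests on a Harnack inequality whose constant is polynomial in the Poincaré constant. The counterexamples are glued from pieces of lattices and have the volume growth and isoperimetry of $\mathbb Z^D$, for any $D\ge3$. We also show that the $L^p$ Poincaré inequalities for all $p>2$ do not restore stability.

## 1. Introduction

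The purpose of this article is to locate the boundary between two classical facts. A weighted graph has the *Liouville property* if its bounded harmonic functions are constant. On the one hand, a bounded change of conductances can destroy this property. On the other hand, this cannot happen on a graph satisfying volume doubling and the Poincaré inequality. Many spaces obtained by gluing lie in between: they are doubling and satisfy a Gaussian upper bound, but the Poincaré inequality fails. Is the Liouville property stable for such spaces? If not, how much of the Poincaré inequality is needed?

The following instance of our results is a good one to keep in view. Fix $\varepsilon>0$. In Theorem 5.1 we construct a bounded degree graph with the volume growth and the isoperimetric inequality of $\mathbb Z^3$, on which
$$
\inf_a\sum_{B(x,r)}|f-a|^2\le C\,r^2\log^{\varepsilon}(e+r)\sum_{B(x,Cr)}|\nabla f|^2\qquad\text{for all }x,\ r\ge1,\ f.
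$$
Every positive harmonic function on this graph is constant. Yet if the conductances on a certain set of edges are lowered from $1$ to any $\theta<1$, a non-constant bounded harmonic function appears. Theorem 3.2 shows that there is no such example when $\log^\varepsilon r$ is replaced by $(\log r)^{o(1)}$. Theorem 6.1 shows that the exponent $2$ in the Poincaré inequality cannot be raised either.

The instability of the Liouville property was discovered by T. Lyons [14], whose example is built over a free group. Benjamini [3] then gave examples of polynomial volume growth. Both constructions exploit the sensitivity of harmonic measure on a tree. In the other direction, Grigor'yan [10] and Saloff-Coste [16] proved that doubling and the Poincaré inequality characterize the parabolic Harnack inequality, and Delmotte [9] proved this for graphs. Barlow and Murugan [2] showed that the elliptic Harnack inequality is also stable. In these cases the Liouville property follows from a Harnack inequality that is uniform over all scales. See [17, Section 5] for a survey of stability questions. To our knowledge, it was not known whether doubling and the Gaussian upper bound suffice for stability, even with Euclidean volume growth and isoperimetry. The quantitative formulation in terms of $\psi$ is ours.

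Our positive result concerns the size of the Harnack constant. If a ball has Poincaré constant $\Psi r^2$, tracking constants in the arguments of Moser [15] and Bombieri and Giusti [5] gives a bound exponential in a power of $\Psi$. Theorem 3.1 gives $\Psi^M$. We use Moser's iteration, but apply it to $\min\{u/\lambda,\lambda/u\}$ and then select $\lambda$ by averaging. This produces a level near which $\log u$ has exponentially small energy.

In the counterexamples only boundedly many sheets are present at each scale, so there is no room for a tree. Instead, the sheets split and merge as the distance from the origin grows. As in Lyons' example, there are two symmetric sides. The main way for the walk to change sides is to make the same choice at about $\log_2k$ successive splittings on its $k$-th attempt. For $\theta=1$ the probabilities of success are not summable, while for $\theta<1$ they are. Theorem 6.1 also uses the gluing of Harnack pages along an infinite transient spine, as in the book-like graphs of Dautenhahn and Saloff-Coste [8], whose terminology we adopt. The principle that gluing along a sufficiently large set preserves an $L^p$ Poincaré inequality goes back to Heinonen and Koskela [12].

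Section 2 fixes notation and lists the known results we use. Section 3 contains the Harnack estimate and the main theorem. Section 4 describes the glued graph and its geometry. Sections 5 and 6 treat the two examples.

## 2. Notation and set-up

### 2.1. Random walks on weighted graphs

Unless they appear as subgraphs, our graphs are infinite, connected, simple and locally finite. A *weighted graph* $(\Gamma,\mu)$ has a conductance $\mu_{xy}=\mu_{yx}>0$ on each edge. We set $\pi(x)=\sum_{y\sim x}\mu_{xy}$, and the random walk moves from $x$ to $y$ with probability $\mu_{xy}/\pi(x)$. The weights are *controlled* if $\mu_{xy}\ge\pi(x)/C_c$ whenever $x\sim y$.

Balls $B(x,r)$ are closed balls for the graph distance, and $V(x,r)=\pi(B(x,r))$. If $U=B(x,r)$, then $\kappa U=B(x,\kappa r)$. We write
$$
\mathcal E_A(f)=\sum_{\{x,y\}\text{ edge in }A}\mu_{xy}|f(x)-f(y)|^2,\qquad \mathcal E=\mathcal E_\Gamma .
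$$
The norms $\|f\|_{p,A}$ and $\|\nabla f\|_{p,A}$ and the average $f_A$ refer to counting measure on the vertices or edges of $A$. The notation $f\approx g$ means that $f/g$ lies between two positive constants. The constants $c,C$ may change from line to line.

**Definition 2.1** (Liouville properties). A function $u$ is *harmonic at* $x$ if $\sum_{y\sim x}\mu_{xy}(u(y)-u(x))=0$. A weighted graph is *Liouville* if all bounded harmonic functions are constant. It is *strongly Liouville* if all non-negative harmonic functions are constant.

### 2.2. Properties of graphs

**Definition 2.2** (Sobolev graph). A graph with controlled weights is a *Sobolev graph* if there are $\chi>1$ and $C_S$ such that, for all $x$, all $r\ge1$ and all $f$ supported in $B(x,r)$,
$$
\Big(\frac1{V(x,r)}\sum|f|^{2\chi}\pi\Big)^{1/\chi}\le\frac{C_S}{V(x,r)}\Big(r^2\mathcal E(f)+\sum f^2\pi\Big).\tag{2.1}
$$

**Definition 2.3** (Poincaré inequalities). Given $\psi:[1,\infty)\to[1,\infty)$, we say that $(P_\psi)$ holds if there are $C,\kappa\geq1$ such that, for all $x$, $r\ge1$ and $f$,
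$$
\inf_{a\in\mathbb R}\sum_{B(x,r)}|f-a|^2\pi\le C\,r^2\psi(r)\,\mathcal E_{B(x,\kappa r)}(f).
$$
A bounded degree graph with $\mu\approx1$ satisfies the *$L^p$ Poincaré inequality* if, with the same quantifiers,
$$
\inf_a\|f-a\|_{p,B(x,r)}\le Cr\|\nabla f\|_{p,B(x,\kappa r)}.
$$

**Definition 2.4** ($D$-dimensional graph). A bounded degree graph is *$D$-dimensional* if $|B(x,r)|\approx r^D$ for all $x$ and $r\ge1$, and
$$
\|f\|_{D/(D-1)}\le C\|\nabla f\|_1\quad\text{for all finitely supported }f.\tag{2.2}
$$

Inequality (2.2) is the functional form of the isoperimetric inequality of $\mathbb Z^D$. For $D\ge3$, applying it to $|f|^{2(D-1)/(D-2)}$ gives $\|f\|_{2D/(D-2)}\le C\|\nabla f\|_2$. Hence a $D$-dimensional graph with $\mu\approx1$ is a Sobolev graph, with $\chi=D/(D-2)$. All the properties in this subsection survive a bounded change of conductances.

### 2.3. Known results

**(K1)** A graph with controlled weights is a Sobolev graph if and only if $V(x,2r)\le CV(x,r)$ and the transition density of its lazy walk satisfies
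$$
p(n,x,y)\le \frac{C}{V(x,\sqrt n)}\exp\Big(-\frac{d^2(x,y)}{Cn}\Big).
$$
See [6, Theorem 1.1], and [1] for the passage between Faber–Krahn and Sobolev inequalities. We use this only to interpret (2.1).

**(K2)** On a doubling, bounded degree graph with $\mu\approx 1$ and the $L^2$ Poincaré inequality, every non-negative $u$ harmonic in $B(x,2r)$ satisfies $\max_{B(x,r)}u\le C\min_{B(x,r)}u$ [9].

**(K3)** On a $D$-dimensional graph with $\mu\approx1$, we have $p(n,x,y)\le Cn^{-D/2}e^{-d^2(x,y)/Cn}$ [18, 11]. For $D\ge3$, the expected number of visits to $y$ starting from $x$ is therefore at most $C(1+d(x,y))^{2-D}$.

**(K4)** Volume growth $r^D$ and the $L^p$ Poincaré inequality pass, with controlled constants, between quasi-isometric bounded degree graphs [7].

We also use the classical Poincaré and Sobolev inequalities on products of paths and cycles, and basic facts on electrical networks and invariant events [13].

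## 3. General Harnack and Liouville estimates

**Theorem 3.1.** *Let $(\Gamma,\mu)$ be a Sobolev graph and $\kappa\ge1$ an integer. There is $M=M(C_c,\chi,C_S,\kappa)$ with the following property. Let $o\in\Gamma$, let $r\ge1$ be an integer, and put $R=3\kappa r$. Suppose that $\Psi\ge2$ and*
$$
\inf_a\sum_{B(o,3r)}|f-a|^2\pi\le\Psi r^2\,\mathcal E_{B(o,R)}(f)\quad\text{for all }f.\tag{3.1}
$$
*If $u\ge0$ on $B(o,4R)$ and $u$ is harmonic at each vertex of $B(o,3R)$, then*
$$
\max_{B(o,r)}u\le\Psi^M\min_{B(o,r)}u .
$$

*Proof.* Constants in this proof depend only on $C_c,\chi,C_S,\kappa$. By adding a small constant to $u$ and passing to the limit, we may assume $u>0$.

*Step 1: The cable system.* Replace each edge $e$ by a unit interval. Give this interval $m_e=\mu_e/V$ times Lebesgue measure, where $V=V(o,3R)$. Call the resulting measure $m$, and let $X_\rho$ be the closed ball of radius $\rho$ about $o$ in this metric graph. Then $m(X_{3R})\le1$. We claim that every Lipschitz $g$ vanishing outside $X_{3R}$ satisfies
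$$
\Big(\int|g|^{2\chi}dm\Big)^{1/\chi}\le C\int(R^2|g'|^2+g^2)\,dm.\tag{3.2}
$$

Put $E_e=\int_e|g'|^2dm$. The oscillation of $g$ on $e$ is at most $(E_e/m_e)^{1/2}$, so
$$
\int|g|^{2\chi}dm\le\frac CV\sum_x|g(x)|^{2\chi}\pi(x)+C\sum_em_e^{1-\chi}E_e^\chi .
$$
The first term is handled by (2.1), since $\mathcal E(g)/V\le\int|g'|^2dm$ and $V^{-1}\sum g^2\pi\le C\int(g^2+|g'|^2)dm$. For the second, apply (2.1) to the indicator of a vertex of $B(o,3R)$. With controlled weights this gives $m_e^{1-\chi}\le CR^{2\chi}$ for the edges at that vertex. The second term is thus at most $C(R^2\sum_e E_e)^\chi$, and (3.2) follows.

*Step 2: Iteration.* Extend $u$ linearly along edges and put $w=\log u$. Then $\int u'g'\,dm=0$ for all $g$ as in (3.2).

Let $\phi:\mathbb R\to\mathbb R$ be continuous and piecewise linear with finitely many pieces. Call $\phi$ *$A$-admissible* if $\phi'-1$ has constant sign and $\max|\phi'|\le A\delta$, where $\delta=\min|\phi'-1|>0$. For a cutoff function $\eta$, the choice $g=\eta^2e^{\phi(w)}/u$ gives
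$$
\int\eta^2e^{\phi(w)}(1-\phi'(w))|w'|^2dm=2\int\eta\eta'e^{\phi(w)}w'\,dm .
$$
By the Cauchy–Schwarz inequality,
$$
\int\eta^2e^{\phi(w)}|w'|^2dm\le\frac4{\delta^2}\int|\eta'|^2e^{\phi(w)}dm.\tag{3.3}
$$
Applying (3.2) to $\eta e^{\phi(w)/2}$, we obtain for $\rho<\rho'\le3R$
$$
\Big(\int_{X_\rho}e^{\chi\phi(w)}dm\Big)^{1/\chi}\le C(1+A^2)\frac{R^2}{(\rho'-\rho)^2}\int_{X_{\rho'}}e^{\phi(w)}dm .
$$
Now let $r\le\rho\le3R/2$, and suppose that $\chi^j\phi$ is $A$-admissible for $0\le j<n$. Iterating with the radii $\rho(1+2^{-j})$ gives
$$
\Big(\int_{X_\rho}e^{\chi^n\phi(w)}dm\Big)^{\chi^{-n}}\le C_A\int_{X_{2\rho}}e^{\phi(w)}dm,\tag{3.4}
$$
where $C_A$ does not depend on $n$.

*Step 3: Levels of small energy.* Fix $n\ge1$ and put $p=\chi^{-n}/2$. For $\tau\in\mathbb R$, take $\phi(s)=-p|s-\tau|$. Then (3.4) applies with $A=1$ and gives
$$
\int_{X_{3R/2}}e^{-|w-\tau|/2}dm\le\Big(C_1\int_{X_{3R}}e^{-p|w-\tau|}dm\Big)^{\chi^n}.
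$$
By Fubini's theorem,
$$
\int_{\mathbb R}\int_{X_{3R}}e^{-p|w-\tau|}\,dm\,d\tau\le\frac2p=4\chi^n .
$$
So every closed interval of length $\ell_n=8C_1\chi^n$ contains a $\tau$ for which the quantity in parentheses is at most $1/2$. For this $\tau$, inequality (3.3) with $\phi(s)=-|s-\tau|/2$ yields
$$
R^2\int_{X_{5R/4}\cap\{|w-\tau|\le1\}}|w'|^2dm\le C\,2^{-\chi^n}.\tag{3.5}
$$

*Step 4: Exponential tails.* Let $b$ be a median of $w$ on $B=B(o,3r)$ with respect to $\pi$. Choose $\tau\in[b,b+\ell_n]$ satisfying (3.5), and put $f=\min\{(w-\tau)_+,1\}$. Then $f=0$ on at least half the measure of $B$, and $f=1$ where $w\ge b+\ell_n+1$. The edges of $B(o,R)$ lie in $X_{5R/4}$, so (3.1) and (3.5) give
$$
\pi\{x\in B:w(x)\ge b+\ell_n+1\}\le4\Psi r^2\mathcal E_{B(o,R)}(f)\le C\Psi\,2^{-\chi^n}V .
$$
The same argument applies below the median. Choosing $n$ maximal with $\ell_n+1\le s$, we find
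$$
\pi\{x\in B:|w(x)-b|\ge s\}\le C\Psi e^{-c_0s}V .
$$
This bound is trivial for bounded $s$, so it holds for all $s\ge0$.

By harmonicity and controlled weights, $w$ oscillates by at most $\log C_c$ along each edge of $B$. These edges cover $X_{2r}$. Therefore
$$
\int_{X_{2r}}e^{a|w-b|}dm\le C\Psi\qquad\text{for }0<a\le c_0/2 .
$$

*Step 5: Conclusion.* Fix $a=\chi^{-n_0-1/2}\le c_0/2$ with $n_0$ an integer. The numbers $\pm a\chi^j$ stay away from $1$. Thus (3.4) applies to $\phi(s)=\pm a(s-b)$ for every $n$, with $A$ depending only on $\chi$. Taking $\rho=r$ and letting $n\to\infty$ gives $e^{a|w-b|}\le C\Psi$ on $X_r$. Hence $\max u/\min u\le(C\Psi)^{2/a}\le\Psi^M$ on $B(o,r)$. ∎

We can now state our main result.

**Theorem 3.2.** *Let $\psi:[1,\infty)\to[1,\infty)$ be non-decreasing, and let $\mathcal G_\psi$ be the class of Sobolev graphs satisfying $(P_\psi)$. The following are equivalent:*

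*(a) $\displaystyle\liminf_{r\to\infty}\frac{\log\psi(r)}{\log\log r}=0$.*

*(b) Every graph in $\mathcal G_\psi$ is strongly Liouville.*

*(c) If $(\Gamma,\mu)\in\mathcal G_\psi$ is Liouville and $\mu'\approx\mu$, then $(\Gamma,\mu')$ is Liouville.*

*Proof.* Assume (a), and let $u\ge0$ be harmonic on a graph in $\mathcal G_\psi$. We may take $\kappa$ in $(P_\psi)$ to be an integer. Fix $o$, put $r_j=(12\kappa)^j$, and let $\omega_j$ be the oscillation of $u$ on $B(o,r_j)$. Theorem 3.1 applies at radius $r_j$ with Harnack constant $H_j=(C\psi(3r_j))^M$. Applying it to $u$ and to $u-\min_{B(o,r_{j+1})}u$ gives
$$
\omega_j\le H_ju(o),\qquad\omega_j\le(1-H_j^{-1})\,\omega_{j+1}.
$$
By (a), there are arbitrarily large $r$ with $\psi(r)\le(\log r)^{1/(3M)}$. Taking the largest $k$ with $3r_k\le r$, we find arbitrarily large $k$ such that $H_j\le\sqrt k$ for all $j\le k$. Along these $k$, for fixed $j$,
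$$
\omega_j\le(1-k^{-1/2})^{k-j}\sqrt k\,u(o)\longrightarrow0 .
$$
This proves (b).

Since $\mathcal G_\psi$ is closed under bounded changes of conductances, (b) implies (c).

If (a) fails, then $\psi(r)\ge c\log^\varepsilon(e+r)$ for some $c,\varepsilon>0$. The graph of Theorem 5.1 below then belongs to $\mathcal G_\psi$ and violates (c). ∎

## 4. Gluing pages along a diagram

From now on, fix an integer $D\ge3$ and $\varepsilon>0$. Put $\alpha=\varepsilon/2$ and choose an integer $N\ge2$ with $N\alpha>1$. Constants may depend on $D,\varepsilon,N$, and on the parameters $p$ and $\theta$ below.

### 4.1. The page

Let $\langle t\rangle$ be the largest power of $2$ not exceeding $t$. The *model page* $\Pi$ is a discrete cone over a torus. Its vertices are the pairs
$$
(t,z),\qquad t\in\{4,5,\dots\},\quad z\in(\mathbb Z/\langle t\rangle\mathbb Z)^{D-1}.
$$
We call $t$ the *height*. The vertices of height $t$ form the *layer* $S_t$, which carries the usual torus edges, called *horizontal*.

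A *vertical* edge joins $(t+1,z)$ to $(t,z)$ if $\langle t+1\rangle=\langle t\rangle$, and to $(t,\lfloor z/2\rfloor)$ otherwise, with the floor taken in each coordinate. There are $\langle t+1\rangle^{D-1}$ vertical edges between $S_t$ and $S_{t+1}$, and they are evenly distributed over each of these layers. For $k\ge2$, the *block* $Q_k$ is the subgraph $\{2^k\le t\le2^{k+1}\}$.

**Lemma 4.1.** *Let $1\le p<\infty$.*

*(1) If $Q=Q_k$ and $S$ is a layer of $Q$, then*
$$
\|f-f_Q\|_{p,Q}\le C2^k\|\nabla f\|_{p,Q},\qquad\|f-f_Q\|_{\frac D{D-1},Q}\le C\|\nabla f\|_{1,Q},
$$
$$
|f_S-f_Q|\le C2^{k(1-D/p)}\|\nabla f\|_{p,Q}.
$$

*(2) We have $|B_\Pi(y,r)|\approx r^D$ for $r\ge1$, and $\Pi$ satisfies the $L^p$ Poincaré inequality.*

*(3) Let $\nu$ be a probability measure on $U=B_\Pi(y,r)$, $r\ge1$. Suppose that $\nu(B_\Pi(x,s))\le C_0(s/r)^\gamma$ for all $x$ and all $s\ge1$, where $\gamma>\max\{0,D-p\}$. Then, with $C$ depending also on $C_0$ and $\gamma$,*
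$$
\int|f-f_U|\,d\nu\le Cr^{1-D/p}\|\nabla f\|_{p,\kappa U}.
$$

*Proof.* (1) Without its top layer, $Q$ is spanned by a cube of $\mathbb Z^D$ of side $2^k$. Each top vertex is adjacent to a vertex of this cube. This gives the first two inequalities. Next, $|f_{S_{t+1}}-f_{S_t}|$ is at most the average of $|\nabla f|$ over the vertical edges between these layers. Since $f_Q$ is a convex combination of layer averages, $|f_S-f_Q|\le C2^{k(1-D)}\|\nabla f\|_{1,Q}$. Hölder's inequality gives the third inequality.

(2) For $k\ge3$, the map
$$
(t,z)\longmapsto\big(t,\lfloor2^{k-1}z/\langle t\rangle\rfloor\big)\tag{4.1}
$$
collapses $Q_{k-1}\cup Q_k\cup Q_{k+1}$ onto the product of a path and $D-1$ cycles. Its fibers are connected and of bounded size, so it is a quasi-isometry, uniformly in $k$. By (K4), both assertions hold for balls centered at height $t$ with radius $r\le t/4$.

If $r>t/4$, the ball is contained in $\Pi_k=Q_2\cup\dots\cup Q_k$ for some $k$ with $2^k\approx r$, and $\Pi_k$ has diameter at most $Cr$. The volume upper bound follows. For the lower bound, move up $\lfloor r/2\rfloor$ steps and take the ball of radius $r/8$ there. Finally, (1) gives
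$$
\|f-f_{Q_k}\|_{p,\Pi_k}\le C\sum_{j\le k}\Big(2^j+2^{jD/p}\sum_{i=j}^k2^{i(1-D/p)}\Big)\|\nabla f\|_{p,\Pi_k}\le C2^k\|\nabla f\|_{p,\Pi_k}.
$$

(3) Telescoping over balls centered at $x\in U$ and using (2), we get
$$
|f(x)-f_U|\le C\sum_{s}s^{1-D/p}\|\nabla f\|_{p,B(x,Cs)},
$$
where $s$ runs over the powers of $2$ in $[1,4r]$. By Jensen's inequality and Fubini's theorem, the $\nu$-integral of the norm on the right is at most $C(s/r)^{\gamma/p}\|\nabla f\|_{p,\kappa U}$. Since $1-D/p+\gamma/p>0$, summing over $s$ proves the claim. ∎

### 4.2. The diagram and the glued graph

The gluing is prescribed by a layered graph $\mathcal B$, that is, a Bratteli diagram; see [4] for networks on such diagrams. It has a root at level $0$ and vertices $(n,i)$ at each level $n\ge1$, where the *lane* $i$ ranges over $\{-2N,\dots,2N\}$. Define
$$
m_k=\lceil\log_2(k+1)\rceil,\qquad n_1=1,\qquad n_{k+1}=n_k+m_k .
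$$
The root is joined to every vertex of level $1$. For $n\ge1$, the edges from level $n$ to level $n+1$ are the following.

- *Straight edges* $i\to i$, for every lane $i$.
- *Slanted edges* $i\to i+1$ for $0\le i<2N$, and $i\to i-1$ for $-2N<i\le0$.
- *Entrance edges* $2N\to N$ and $-2N\to-N$, present only if $n=n_k$ with $k$ odd.
- *Transfer edges* $N\to0$ and $-N\to0$, present only if $n=n_k$ with $k$ even.

Entrance and transfer edges are called *special*. There are at most $8N+3$ edges between consecutive levels, and $i\mapsto-i$ is an automorphism of $\mathcal B$. Alternating straight and slanted edges gives the following property.

**(Z)** Any two vertices of level $n\ge1$ are joined by a path of at most $8N$ edges between levels $n-1$ and $n$.

Let $t_0=4$ and $t_{n+1}=L_nt_n$, where $L_n$ is the least power of $2$ with $L_n\ge2(n+1)^{\alpha/(D-2)}$. Thus $L_n^{D-2}\approx(n+1)^\alpha$.

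**Definition 4.2** (The glued graph). To each edge of $\mathcal B$ from level $n$ to level $n+1$, associate a *sheet*, namely a copy of the subgraph $\{t_n\le t\le t_{n+1}\}$ of $\Pi$. For each vertex $v$ of level $n$, identify the copies of $S_{t_n}$, with their horizontal edges, in the sheets of all edges at $v$. The common copy is the *junction* of $v$. The resulting graph is $\Gamma$.

For $0<\theta\le1$, let $\mu^\theta$ equal $\theta$ on the vertical edges of the sheets of straight edges, and $1$ on all other edges.

The graph $\Gamma$ has bounded degree. The natural projection $\mathrm{pr}:\Gamma\to\Pi$ sends edges to edges and has fibers of size at most $8N+3$. Each infinite ascending path from the root of $\mathcal B$ determines a *page* of $\Gamma$, a subgraph that $\mathrm{pr}$ maps isomorphically onto $\Pi$. Every sheet lies in a page. Pages are isometrically embedded, because $\mathrm{pr}$ does not increase distances.

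### 4.3. Geometry of the glued graph

A *cell of generation $k$* is a copy of $Q_k$ inside a sheet. Since each $t_n$ is a power of $2$, the cells cover $\Gamma$. There are boundedly many cells in each generation. If $Q$ has generation $k$ and shares a layer with a cell $Q'$, then Lemma 4.1(1) gives
$$
|f_Q-f_{Q'}|\le C2^{k(1-D/p)}\|\nabla f\|_{p,Q\cup Q'}.\tag{4.2}
$$

**Lemma 4.3.** *The graph $\Gamma$ is $D$-dimensional.*

*Proof.* The ball $B_\Gamma(x,r)$ contains the ball of radius $r$ in a page through $x$, and it projects into $B_\Pi(\mathrm{pr}\,x,r)$. So it has size $\approx r^D$.

Let $f$ be finitely supported, and let $e_j$ be the sum of $|\nabla f|$ over the edges in cells of generation $j$. For a cell $Q$ of generation $k$, follow a page upwards and use (4.2) with $p=1$. This gives $|f_Q|\le C\sum_{j\ge k}2^{j(1-D)}e_j$. Therefore
$$
\|f\|_{\frac D{D-1}}\le\sum_Q\Big(\|f-f_Q\|_{\frac D{D-1},Q}+|Q|^{\frac{D-1}D}|f_Q|\Big)\le C\sum_k\sum_{j\ge k}2^{(k-j)(D-1)}e_j\le C\|\nabla f\|_1 .\qquad∎
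$$

The *star* of a vertex $v$ of $\mathcal B$ is the union of the sheets of the edges at $v$.

**Lemma 4.4.** *Let $\Gamma'$ be either $\Gamma$ or a star. For $y\in\mathrm{pr}(\Gamma')$, let $\operatorname{osc}f(y)$ be the oscillation of $f$ on the fiber of $\Gamma'$ over $y$. There is $\kappa$ such that, if $U$ and $\nu$ are as in Lemma 4.1(3) and $\kappa U\subset\mathrm{pr}(\Gamma')$, then*
$$
\inf_a\|f-a\|_{p,\Gamma'\cap\mathrm{pr}^{-1}(U)}\le Cr\|\nabla f\|_{p,\Gamma'\cap\mathrm{pr}^{-1}(\kappa U)}+Cr^{D/p}\int\operatorname{osc}f\,d\nu .
$$

*Proof.* Let $f^+$ and $f^-$ be the maximum and minimum of $f$ on the fibers of $\Gamma'$. Every edge $\{y,y'\}$ of $\mathrm{pr}(\Gamma')$ lifts to an edge of $\Gamma'$ at each vertex over $y$. So $|f^\pm(y)-f^\pm(y')|$ is at most the largest value of $|\nabla f|$ on an edge over $\{y,y'\}$.

With $a=(f^+)_U$, the norm on the left is at most
$$
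C\|f^+-a\|_{p,U}+C\|f^+-f^-\|_{p,U}.
$$
Apply Lemma 4.1(2) to $f^+$ and to $f^+-f^-$, and bound the average $(f^+-f^-)_U$ by Lemma 4.1(3). ∎

**Lemma 4.5.** *(1) For each $p>1$ there is $c_*>0$ such that the $L^p$ Poincaré inequality holds for all balls $B_\Gamma(x,r)$ with $1\le r\le c_*t$, where $t$ is the height of $x$.*

*(2) The graph $\Gamma$ satisfies $(P_\psi)$ with $\psi(r)=\log^\varepsilon(e+r)$.*

*Proof.* (1) A ball that meets no junction is a ball of a page, and Lemma 4.1(2) applies.

Otherwise the ball contains a vertex $x'$ of the junction of some $v$. Let $\Gamma'$ be the star of $v$ and $U=B_\Pi(\mathrm{pr}\,x',2r)$. For small $c_*$, we have $\kappa U\subset\mathrm{pr}(\Gamma')$ and $B_\Gamma(x,r)\subset\Gamma'\cap\mathrm{pr}^{-1}(U)$. Let $\nu$ be uniform on the intersection of $U$ with the layer of $\mathrm{pr}\,x'$. It satisfies the hypothesis of Lemma 4.1(3) with $\gamma=D-1$, and $\operatorname{osc}f=0$ on its support. Every vertex of $\Gamma'$ lies on a page through $x'$, so $\Gamma'\cap\mathrm{pr}^{-1}(\kappa U)\subset B_\Gamma(x',2\kappa r)$. Lemma 4.4 now gives the result.

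(2) By (1) we may assume $r>c_*t$. Let $\Gamma_k$ be the union of the cells of generation at most $k$. Every vertex descends vertically to the junction of the root. Hence $B_\Gamma(x,r)\subset\Gamma_k\subset B_\Gamma(x,Cr)$ for some $k$ with $2^k\approx r$.

Put $G=\|\nabla f\|_{2,\Gamma_k}$ and fix a cell $Q^*$ of generation $k$. Define $n$ by $t_n\le2^k<t_{n+1}$, and set $t_{-1}=t_0$. From a cell $Q$ of generation $j\le k$, follow a page up to a cell $Q'$ of generation $k$. By (Z), $Q'$ is joined to $Q^*$ by a chain of cells with generations between $\log_2t_{n-1}$ and $k$, with boundedly many in each generation. Since $D>2$, (4.2) gives
$$
|f_Q-f_{Q^*}|\le C\big(2^{j(1-D/2)}+t_{n-1}^{1-D/2}\big)G .
$$
Summing over cells and using Lemma 4.1(1), we obtain
$$
\|f-f_{Q^*}\|_{2,\Gamma_k}\le C\sum_{j\le k}\big(2^j+2^{jD/2}t_{n-1}^{1-D/2}\big)G\le C2^k\big(2^k/t_{n-1}\big)^{(D-2)/2}G .
$$
Finally, $(2^k/t_{n-1})^{D-2}\le C(n+1)^{2\alpha}\le Ck^\varepsilon$, because $n\le k$. ∎

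### 4.4. Reduction to the diagram

Set $\theta_e=\theta$ for straight edges of $\mathcal B$, and $\theta_e=1$ otherwise. Give each edge $e$ from level $n$ to level $n+1$ the conductance $\theta_ec_n$, where
$$
c_n^{-1}=\sum_{t=t_n}^{t_{n+1}-1}\langle t+1\rangle^{1-D}\approx t_n^{2-D}.
$$
Call this network $\mathcal B^\theta$. Then
$$
c_{n-1}/c_n\approx n^{-\alpha}.\tag{4.3}
$$

**Lemma 4.6.** *If $\mathcal B^\theta$ is not Liouville, then $(\Gamma,\mu^\theta)$ is not Liouville. If $\mathcal B^1$ is strongly Liouville, then so is $(\Gamma,\mu^1)$.*

*Proof.* Collapse each layer of each sheet to a point. The result is a subdivision of $\mathcal B$, in which the heights $t$ and $t+1$ of the sheet of $e$ are joined with conductance $\theta_e\langle t+1\rangle^{D-1}$.

Vertical edges are evenly distributed over layers. It follows that a harmonic function on the subdivision lifts to a harmonic function on $\Gamma$. It also follows, by summing the harmonic equation over a layer, that the layer averages of a harmonic function on $\Gamma$ are harmonic on the subdivision. By the series law, harmonic functions on the subdivision are exactly the harmonic functions on $\mathcal B^\theta$, interpolated linearly in resistance. This proves the first assertion.

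For the second, let $h$ be harmonic on $(\Gamma,\mu^1)$ with $\inf h=0$. All its layer averages equal a single constant $L$. For large $n$ we have $L_n\ge16$. Apply (K2) inside each sheet from level $n$ to level $n+1$, along boundedly many balls of radius $t_n/2$. This shows that $h\ge cL$ at all vertices of height $4t_n$. By the minimum principle, $h\ge cL$ everywhere. Hence $L=0$ and $h=0$. ∎

## 5. Example: A logarithmic loss in the Poincaré inequality

**Theorem 5.1.** *Let $D\ge3$ and $\varepsilon>0$. The graph $\Gamma$ of Definition 4.2 is $D$-dimensional and satisfies $(P_\psi)$ with $\psi(r)=\log^\varepsilon(e+r)$. Moreover, $(\Gamma,\mu^1)$ is strongly Liouville, whereas $(\Gamma,\mu^\theta)$ has a non-constant bounded harmonic function for every $\theta\in(0,1)$.*

*Proof.* The geometric assertions are Lemmas 4.3 and 4.5. By Lemma 4.6, it remains to study the random walk $(Y_s)$ on $\mathcal B^\theta$. A step is *forward* if it increases the level, and *backward* otherwise. By (4.3), a backward step from level $n$ has probability at most $\beta_n=Cn^{-\alpha}$. We will use that $k\le n_k\le Ck\log(k+1)$, so that $m_k\beta_{n_k}\to0$.

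**Case 1: $\theta=1$.** Let $\sigma_k$ be the hitting time of level $n_k$, and put $v_k^\pm=(n_k,\pm2N)$.

Each vertex other than the root has at most three forward edges. In the lanes $\pm2N$, the straight edge is the only forward edge unless the level is some $n_k$. Start at any vertex $v$ of level $n_k$, with $k$ large. The walk may take one forward step, follow slanted edges to a lane $\pm2N$, and then continue straight. Hence
$$
\mathbb P_v\big(Y_{\sigma_{k+1}}\in\{v^+_{k+1},v^-_{k+1}\}\big)\ge3^{-2N}(1-\beta_{n_k})^{m_k}\ge\eta \tag{5.1}
$$
for a constant $\eta\in(0,1)$.

If $k$ is even, the walk may next take an entrance edge, then $m_{k+1}-1$ straight edges in lane $\pm N$, and then a transfer edge to lane $0$. Each of these straight steps has probability at least $(1-\beta_{n_k})/2$. So, given the past at time $\sigma_k$, the walk visits lane $0$ between $\sigma_k$ and $\sigma_{k+4}$ with probability at least $c\,2^{-m_{k+1}}\ge c/k$. The sum of $1/k$ over multiples of $4$ diverges. Thus the walk visits lane $0$ almost surely, from every starting point.

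Fix any vertex $v_0$. For all large $k$, the walk from $v_0$ visits lane $0$ before $\sigma_k$ with probability at least $1/2$. By (5.1) and the symmetry $i\mapsto-i$,
$$
\mathbb P_{v_0}\big(Y_{\sigma_{k+1}}=v_{k+1}^\pm\big)\ge\eta/4\quad\text{for each sign and all large }k.\tag{5.2}
$$

Let $g\ge0$ be harmonic on $\mathcal B^1$, and let $M_k$ be its maximum on level $n_k$. Optional stopping and (5.2) give $g(v_{k+1}^\pm)\le4g(v_0)/\eta$. Optional stopping and (5.1) then give
$$
M_k\le4g(v_0)/\eta+(1-\eta)M_{k+1}\quad\text{for all large }k.\tag{5.3}
$$

The sequence $M_k$ grows at most polynomially. Indeed, by (4.3) each transition between levels $n-1$ and $n$ has probability at least $cn^{-\alpha}$. By (Z), the maximum of $g$ on level $n$ is therefore at most $Cn^{8N\alpha}$ times its minimum there. That minimum is at most the value of $g$ at the root.

We may thus iterate (5.3) to obtain $M_k\le4g(v_0)/\eta^2$ for all large $k$. Since $v_0$ was arbitrary, the maximum principle gives $\sup g\le4\eta^{-2}\inf g$. Applied to $g-\inf g$, this shows that $g$ is constant.

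**Case 2: $\theta<1$.** We show that the walk almost surely visits lane $0$ only finitely often.

The expected number of visits to a vertex is at most its total conductance times its effective resistance to infinity. At level $n$ this is at most $Cc_n\sum_{j\ge n}c_j^{-1}\le C$. In particular, the level of $Y_s$ tends to infinity.

Call a step *idle* if it goes forward along a straight edge in a lane $i$ with $|i|<2N$. A slanted edge leaves the same vertex, so each step is idle with conditional probability at most
$$
q=\frac\theta{1+\theta}<\frac12 .
$$

Put $\ell_k=m_{k-1}-1$. A *$k$-window* is a sequence of $\ell_k$ consecutive steps of the walk that starts at a level in $[n_{k-1},n_{k+2}]$. It is *bad* if it contains at least $N$ backward steps or at least $\ell_k-4N$ idle steps. The expected number of $k$-windows is at most $C\log k$. For large $k$, all their levels exceed $k/2$. By the Markov property and a union bound over the positions of the relevant steps,
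$$
\begin{aligned}
\mathbb P(\text{some $k$-window is bad})&\le C\log k\,\Big[\binom{\ell_k}N(Ck^{-\alpha})^N+\binom{\ell_k}{4N}q^{\ell_k-4N}\Big]\\
&\le C(\log k)^{4N+1}\big(k^{-N\alpha}+k^{\log_2q}\big).
\end{aligned}
$$
This is summable, since $N\alpha>1$ and $\log_2q<-1$. So almost surely no $k$-window is bad once $k$ is large. We work on this event.

Let $a_s$ be the absolute value of the lane of $Y_s$. Suppose that $Y_s$ has level in $[n_k,n_{k+1}]$ with $k$ large. The $\ell_k$ steps preceding time $s$ then form a $k$-window. We claim:
$$
\text{if this window contains no special edge, then }a_s>N.\tag{5.4}
$$
In such a window, $a$ decreases only at backward steps, and then by $1$. Its total decrease is therefore less than $N$. If $a$ never equals $2N$ in the window, there are fewer than $3N$ forward slanted steps. More than $\ell_k-4N$ steps are then idle, which is impossible. So $a$ equals $2N$ at some time in the window, and (5.4) follows.

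Next, no transfer edge between levels $n_k$ and $n_k+1$ is crossed, in either direction, if $k$ is even and large. Otherwise, let the first such crossing begin at time $s$. The level of $Y_s$ is $n_k$ or $n_k+1$, so the preceding $\ell_k$ steps stay within the levels $[n_{k-1}+1,n_{k+1}]$. By the choice of $s$, they use no special edge. Then (5.4) gives $a_s>N$, whereas the endpoints of a transfer edge lie in the lanes $0$ and $\pm N$.

Now consider any sufficiently late time $s$ and its preceding window. If the window contains no special edge, then $a_s>N$. Otherwise its last special edge is an entrance edge. Just after that edge we have $a\ge N$, and afterwards $a$ decreases by less than $N$. In both cases $a_s\ge1$.

No edge joins a positive lane to a negative one, so the sign of the lane is eventually constant. The function
$$
g(v)=\mathbb P_v(\text{the lane is eventually positive})
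$$
is bounded and harmonic. By symmetry it equals $1/2$ at the root. By Lévy's zero–one law, $g(Y_s)$ converges to $0$ or $1$. Hence $g$ is not constant. ∎

This also completes the proof of Theorem 3.2.

**Remark 5.2.** An edge of conductance $1/2$ can be replaced by two unit edges in series. Taking $\theta=1/2$ thus gives two quasi-isometric unweighted $D$-dimensional graphs, one strongly Liouville and the other not Liouville.

**Remark 5.3.** The exponent $M$ in Theorem 3.1 cannot be an absolute constant. Otherwise the proof of Theorem 3.2 would apply to $\psi(r)=\log^\varepsilon(e+r)$ for small $\varepsilon$, contradicting Theorem 5.1.

## 6. Example: Gluing the pages along a sparse spine

Let $Z$ be the set of non-negative integers whose binary digits of weight $2^{i^2}$ vanish for all $i\ge1$. Each interval $[a2^j,(a+1)2^j)$ with $a\in\mathbb Z$ that meets $Z$ contains $\approx2^{j-\sqrt j}$ points of $Z$. Put
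$$
K=\{(t,z)\in\Pi:\ t-4\in Z,\ z_1=z_2=0\}.
$$
The *spine* of $\Gamma$ is $\mathrm{pr}^{-1}(K)$. Let $\Gamma^\sharp$ be obtained from $\Gamma$ by joining any two distinct vertices that lie over the same point of $K$. Extend $\mu^\theta$ by giving the new edges conductance $1$.

**Theorem 6.1.** *The graph $\Gamma^\sharp$ is $D$-dimensional and satisfies the $L^p$ Poincaré inequality for every $p\in(2,\infty)$. It is Liouville for $\mu^1$, but not for $\mu^\theta$ with any $\theta\in(0,1)$.*

The spine has to be large enough for the Poincaré inequalities and small enough to be transient. The following count gives the first property.

**Lemma 6.2.** *Let $\varphi(r)=r^{D-2}\,2^{-\sqrt{\log_2r}}$. Then $|K\cap B_\Pi(y,r)|\approx\varphi(r)$ for all $y\in K$ and $r\ge1$. Consequently, for each $\gamma\in(0,D-2)$, the uniform probability measure $\nu$ on $K\cap B_\Pi(y,r)$ satisfies $\nu(B_\Pi(x,s))\le C_\gamma(s/r)^\gamma$ for all $x$ and all $s\ge1$.*

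*Proof.* The ball meets at most $Cr2^{-\sqrt{\log_2r}}$ layers $S_{t'}$ with $t'-4\in Z$. In each of them it contains at most $Cr^{D-3}$ points with $z_1=z_2=0$. This is immediate if $t'\le8r$, and follows from (4.1) otherwise. This proves the upper bound.

For the lower bound, let $t$ be the height of $y$, and let $j\ge3$. Consider the dyadic interval of length $2^j$ containing $t-4$. One of $j-1$ and $j-2$ is not a square. So at least half of the points $t'-4\in Z$ in this interval satisfy $t'\ge2^{j-2}$. Each such layer $S_{t'}$ is reached from $y$ by at most $2^j$ vertical steps within $\{z_1=z_2=0\}$. It therefore contributes at least $c2^{j(D-3)}$ points to $K\cap B_\Pi(y,2^{j+1})$. Since $\varphi(2r)\approx\varphi(r)$, the lower bound follows.

The last assertion is trivial for $s\ge r$. For $s\le r$ it follows from
$$
\varphi(s)/\varphi(r)\le(s/r)^{D-2}\,2^{\sqrt{\log_2(r/s)}}.\qquad∎
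$$

*Proof of Theorem 6.1.* The degrees remain bounded, and $\mathrm{pr}$ still does not increase distances. So the volume estimates of Lemma 4.3 persist. Inequality (2.2) is preserved when edges are added.

*The Poincaré inequalities.* Fix $p>2$ and $\gamma$ with $\max\{0,D-p\}<\gamma<D-2$. Let $B=B_{\Gamma^\sharp}(x,r)$, where $x$ has height $t$. If $B$ misses the spine and $r\le c_*t$, then $B$ is a ball of $\Gamma$ and Lemma 4.5(1) applies.

In all other cases there is $y\in K$ within distance $Cr$ of $\mathrm{pr}\,x$; when $r>c_*t$ we may take $y=(4,0)$. Choose $U=B_\Pi(y,C'r)\supset\mathrm{pr}(B)$, and let $\nu$ be uniform on $K\cap U$. Each fiber over $K$ is a clique of $\Gamma^\sharp$. By Lemma 6.2, the atoms of $\nu$ have mass at most $Cr^{-\gamma}$. With gradients taken in $\Gamma^\sharp$, we thus have
$$
\int\operatorname{osc}f\,d\nu\le Cr^{-\gamma/p}\|\nabla f\|_{p,\mathrm{pr}^{-1}(U)}\le Cr^{1-D/p}\|\nabla f\|_{p,\mathrm{pr}^{-1}(U)} .
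$$
Lemma 4.4 with $\Gamma'=\Gamma$ now gives
$$
\inf_a\|f-a\|_{p,B}\le Cr\|\nabla f\|_{p,\mathrm{pr}^{-1}(\kappa U)}.
$$
Every vertex over $\kappa U$ is joined within a page to the clique over $y$ in at most $Cr$ steps. Hence $\mathrm{pr}^{-1}(\kappa U)\subset B_{\Gamma^\sharp}(x,Cr)$, as required.

*The Liouville property.* Fix $\theta$. Both $\Gamma$ and $\Gamma^\sharp$ are $D$-dimensional. By (K3), on either graph the expected number of visits to the spine, starting from $x$, is at most
$$
C_x\sum_{t-4\in Z}t^{D-3}\,t^{2-D}\le C_x\sum_j2^{-\sqrt j}<\infty .
$$
So both walks visit the spine finitely often. Off the spine, they have the same transition probabilities.

Let $A$ be a shift-invariant event on the space of vertex sequences. Suppose that it has probability zero for one of the two walks, from every starting point. By the Markov property at time $s$, the other walk gives probability zero to
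$$
A\cap\{\text{no visit to the spine at times}\ge s\}.
$$
Letting $s\to\infty$, we see that $A$ is null for the other walk too.

A weighted graph is Liouville exactly when, for each shift-invariant event, either the event or its complement is null from all starting points. Thus $(\Gamma^\sharp,\mu^\theta)$ is Liouville if and only if $(\Gamma,\mu^\theta)$ is. Theorem 5.1 completes the proof. ∎
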